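\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kk}{\left(\frac{k}{2\pi}\right)}
\newcommand{\ecal}{\mathcal E}
\newcommand{\fcal}{\mathcal F}
\newcommand{\gcal}{\mathcal G}
\newcommand{\ical}{\mathcal I}
\newcommand{\lcal}{\mathcal L}
\newcommand{\mcal}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{defin}[theo]{{\sc Definition}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Remainders in the pointwise Weyl law]{The pointwise Weyl law for partial Bergman kernels: all orbits, and an optimal remainder}
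\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\hat H_k$ be the Toeplitz quantization of a Hamiltonian $H$ on a compact K\"ahler manifold. We find the second term in the asymptotics of its partial Bergman densities at every point $z$ with $dH(z)\neq0$, uniformly in the spectral cutoff. It is the sum of a local Edgeworth correction and a series over the returns of the orbit to $z$. Zelditch and Zhou had treated fixed windows of width $1/k$, at non-periodic and strongly hyperbolic points, with remainder $o(1)$. We improve their remainder to $O(1/\log k)$ whenever the Poincar\'e map has an eigenvalue off the unit circle, and we show that this is optimal. On all other periodic orbits we gain a power of $k$. The second term has jumps exactly when the orbit is linearly stable, and the law then takes the form of two-sided inequalities. The proof propagates a coherent state for times growing with $k$.
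\end{abstract}

\maketitle

Let $(L,h)$ be a positive Hermitian holomorphic line bundle over a compact K\"ahler manifold $(M,\omega,J)$ of complex dimension $m$. We normalize by $\omega=i\pa\bar\pa\varphi$, where $|e|^2=e^{-\varphi}$ for a local holomorphic frame $e$. Sections of $L^k$ are integrated against $\omega^m/m!$, and $\Pi_k$ is the orthogonal projection onto $H^0(M,L^k)$. Let $H\in C^\infty(M,\R)$ have Hamilton vector field $\xi$, with $\iota_\xi\omega=dH$, and flow $g^t$. With $\nabla$ the Chern connection, put
\[
\hat H_k=\Pi_k\Big(\frac ik\nabla_\xi+H\Big)\Pi_k ,
\]
and let $\{s_{k,j}\}$ be an orthonormal basis of eigensections in $H^0(M,L^k)$, with eigenvalues $\mu_{k,j}$.

Fix a point $z$ with $dH(z)\ne0$ and set $E=H(z)$. We study
\begin{equation}\label{MU}
\mu_k^z=\sum_j|s_{k,j}(z)|^2\,\delta_{k(\mu_{k,j}-E)},\qquad
F_k(\lambda)=\frac{\mu_k^z(-\infty,\lambda]}{\Pi_k(z)},
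\end{equation}
where $\Pi_k(z)=\sum_j|s_{k,j}(z)|^2$. Thus $F_k(\lambda)$ is the partial Bergman density of the spectral subspace $\{\hat H_k\le E+\lambda/k\}$ at $z$, divided by the full density.

Zelditch and Zhou proved in \cite{ZZ17} that $F_k(u\sqrt k)$ is a Gaussian error function of $u$, up to $O(k^{-1/2})$. In \cite{ZZ18} they found the asymptotics of $\mu_k^z[a,b]$ for fixed $a<b$, with relative error $o(1)$, when $z$ is non-periodic or \emph{strongly hyperbolic}. The latter means that the derivative of the flow at the period is a positive definite symmetric matrix in a unitary frame, and that its eigenvalue $1$ has multiplicity two. They expected an extension to other orbits. Here we treat all orbits. We replace the fixed window by an arbitrary half-line, which identifies the $O(k^{-1/2})$ term of \cite{ZZ17}, and we obtain rates for the remainder.

Sums of $\mu_k^z$ against test functions with compactly supported Fourier transform go back to Borthwick--Paul--Uribe \cite{BPU98}. Charles and Le Floch \cite{CL} expressed their coefficients through the Poincar\'e map. For Schr\"odinger operators, the analogous coherent state sums were studied by Paul and Uribe \cite{PU96,PU98}. On Grauert tubes, Zelditch \cite{Z20} obtained a two-term law in the style of Safarov \cite{SV}, with a little-$o$ remainder. He read its coefficients as moments of a metaplectic spectral measure, and related its jumps to ellipticity for semisimple return maps. We use this idea in Section \ref{QSECT}. Logarithmic gains from long-time propagation originate with B\'erard \cite{B77}. For Toeplitz eigensections, R\'eguer \cite{Re25} proved the bound $|s|^2\le Ck^{m-1/2}$ at regular energies and raised the question of improving it under dynamical assumptions. Corollary \ref{WINDOW} gives a pointwise improvement.

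\subsection{Statement of results}

Identify $T_zM$ with $\C^m$ by holomorphic coordinates $w$ in which $\omega_z=i\sum dw_j\wedge d\bar w_j$. A dot denotes the bilinear product on $\C^m$. Let $\alpha=\pa H/\pa\bar w\,(z)$, so that $\xi(z)=-i\alpha$. Using the metric $\omega(\cdot,J\cdot)$, define at $z$
\[
\sigma^2=|\alpha|^2=\tfrac12|\grad H|^2,\qquad
\kappa=\tfrac34\Hess H(\grad H,\grad H)-\tfrac14\Hess H(\xi,\xi).
\]
The part of the expansion that depends only on the $2$-jet of $H$ at $z$ is
\begin{equation}\label{EDGE}
\ecal_k(\lambda)=\int_{-\infty}^{\lambda/\sqrt k}\gamma_0(u)\,du-\frac{\kappa}{6\sqrt k}\,\gamma_0''\Big(\frac\lambda{\sqrt k}\Big),
\qquad \gamma_0(u)=\frac{e^{-u^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}.
\end{equation}

Extend the frame at $z$ to a unitary frame of $TM$ along the orbit. In this frame the linearized flow solves an equation $\dot\eta=A(t)\eta+B(t)\bar\eta$, and we write
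\begin{equation}\label{DDEF}
\begin{gathered}
Dg^t_z\,\eta=P(t)\eta+Q(t)\bar\eta,\\
d(t)=(\det P(t))^{-1/2}\exp\Big(\frac12\int_0^t\tr A(s)\,ds\Big).
\end{gathered}
\end{equation}
The square root is the continuous one with $d(0)=1$. The function $d$ does not depend on the frame.

Suppose that $z$ is periodic, with primitive period $T$. We then take the frame to be $T$-periodic and write $P_n=P(nT)$. Let $e^{i\theta}$ be the holonomy of $L$ around the orbit. Let $\Gamma$ be the linear Poincar\'e map, that is, the map induced by $Dg^T_z$ on $\ker dH_z/\R\xi$.

\begin{defin}
A periodic point is \emph{exponentially unstable} if $\Gamma$ has an eigenvalue off the unit circle. Otherwise it is \emph{stable} if $\Gamma$ is diagonalizable over $\C$, and \emph{weakly unstable} if it is not. When $m=1$, every periodic point is stable, and we set $\|\Gamma^n\|=1$.
\end{defin}

The numbers $\beta_n=\bar\alpha\cdot P_n^{-1}\alpha$ have positive real part (Lemma \ref{META}). With the principal square root, put
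\[
\gcal_n=d(nT)\,\beta_n^{-1/2},\qquad \gamma_n(u)=(2\pi)^{-1/2}\,\gcal_n\,e^{-u^2/2\beta_n}\qquad(n\in\Z).
\]
For $n=0$ this agrees with \eqref{EDGE}, and $\gcal_0=1/\sigma$.

\begin{defin}
For a periodic point $z$, let
\[
q_k(u,\lambda)=\sum_{n\ne0}\frac{i}{nT}\,\gamma_n(u)\,e^{in(k\theta-T\lambda)},\qquad
d\nu_k^z(\lambda)=\frac1{2\pi}\sum_{n\in\Z}\gcal_n\,e^{in(k\theta-T\lambda)}\,d\lambda .
\]
The first series is summed symmetrically and the second in the sense of distributions. For a non-periodic point, all terms with $n\neq0$ are omitted, here and below. Thus $q_k=0$ and $d\nu_k^z=d\lambda/2\pi\sigma$ in that case.
\end{defin}

\begin{prop}\label{QPROP}
Let $z$ be periodic.
\begin{enumerate}
\item $|\gamma_n(u)|\le|\gcal_n|\le C\|\Gamma^n\|^{-1/2}$ and $|\gamma_n(u)|\le\gamma_0(u)$.
\item The series $q_k$ converges everywhere, and $N_k(u,\lambda):=\gamma_0(u)\lambda+q_k(u,\lambda)$ is non-decreasing in $\lambda$. The distribution $\nu_k^z=(2\pi)^{-1/2}dN_k(0,\cdot)$ is a translate of a positive periodic measure independent of $k$.
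\item This measure has a real analytic density if $z$ is exponentially unstable. It has no atoms if $z$ is weakly unstable. It is purely atomic if $z$ is stable.
\end{enumerate}
\end{prop}

Our main theorem covers every point with $dH(z)\ne0$. Put $\delta=1/(400m)$.

\begin{theo}\label{MAIN}
If $z$ is not a stable periodic point, then uniformly in $\lambda\in\R$,
\begin{equation}\label{LAW}
F_k(\lambda)=\ecal_k(\lambda)+\frac1{\sqrt k}\,q_k\Big(\frac\lambda{\sqrt k},\lambda\Big)+O\Big(\frac{r_k}{\sqrt k}\Big),
\end{equation}
with the following rates.
\begin{enumerate}
\item If $z$ is exponentially unstable, $r_k=1/\log k$.
\item If $z$ is weakly unstable, $r_k=k^{-\delta}$.
\item If $z$ is not periodic, $r_k\to0$. If moreover $\dist(z,g^tz)\ge ce^{-C|t|}$ for some $c,C>0$ and all $|t|\ge1$, then $r_k=1/\log k$.
\end{enumerate}
If $z$ is a stable periodic point, then for all $\lambda\in\R$, with $\epsilon=k^{-\delta}$ and $u=\lambda/\sqrt k$,
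\begin{equation}\label{LEVY}
q_k(u,\lambda-\epsilon)-C\epsilon\le\sqrt k\,\big(F_k(\lambda)-\ecal_k(\lambda)\big)\le q_k(u,\lambda+\epsilon)+C\epsilon .
\end{equation}
\end{theo}

For example, at an exponentially unstable point the relative density of $\{\hat H_k\le E\}$ is
\[
\frac12+\frac1{\sqrt k}\Big(\frac{\kappa}{6\sqrt{2\pi}\,\sigma^3}+q_k(0,0)\Big)+O\Big(\frac1{\sqrt k\,\log k}\Big).
\]
For rotations of $\CP^1$, $F_k$ is a binomial distribution function, and $\ecal_k+k^{-1/2}q_k$ is Esseen's expansion \cite{Es45} for lattice variables. Taking differences in Theorem \ref{MAIN} gives the law for windows.

\begin{cor}\label{WINDOW}
Let $a<b$ range over a bounded set.
\begin{enumerate}
\item If $z$ is not a stable periodic point, then
\[
\mu_k^z[a,b]=\kk^{m-1/2}\big(\nu_k^z[a,b]+O(r_k)\big).
\]
Every normalized eigensection of $\hat H_k$ satisfies $|s(z)|^2\le Cr_kk^{m-1/2}$. Also, $\mu_k^z(\ical_k)=o(k^{m-1/2})$ for any intervals $\ical_k$ whose lengths tend to $0$.
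\item If $z$ is a stable periodic point and $\epsilon=k^{-\delta}$, then
\[
\nu_k^z[a+2\epsilon,b-2\epsilon]-C\epsilon\le\frac{\mu_k^z[a,b]}{(k/2\pi)^{m-1/2}}\le\nu_k^z[a-2\epsilon,b+2\epsilon]+C\epsilon .
\]
There are intervals $\ical_k$ of length $4\epsilon$ with $\mu_k^z(\ical_k)\ge ck^{m-1/2}$.
\end{enumerate}
\end{cor}

Linear stability is therefore exactly the condition under which $\mu_k^z$ concentrates on shrinking intervals. Next we show that the logarithm cannot be improved, even under the hypothesis of \cite{ZZ18}.

\begin{theo}\label{SHARP}
For each $m\ge2$ there is a Hamiltonian on $(\CP^1)^m$ and an exponentially unstable periodic point $z$, strongly hyperbolic if $m=2$, with the following property. For every $k$ divisible by $4$, $\hat H_k$ has a normalized eigensection $s$ with eigenvalue $E=H(z)$ and
\[
|s(z)|^2\ge c\,\frac{k^{m-1/2}}{\log k}.
\]
Consequently no sequence of continuous functions approximates $F_k$ uniformly to within $o(k^{-1/2}/\log k)$, and the remainder in Corollary \ref{WINDOW}(1) is not $o(1/\log k)$ for at least one of the windows $[-1,0]$, $[0,1]$, $[-1,1]$.
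\end{theo}

The exponent $\delta$ is not claimed to be optimal, and our constants depend on $z$.

\subsection{Outline of the proof}

A rate requires a smoothed law in which the time cutoff $\tau$ grows with $k$. Fix an even Schwartz function $\rho\ge0$ with $\rho(0)>0$ and $\int\rho=1$, such that $\hat\rho(t)=\int e^{it\lambda}\rho(\lambda)\,d\lambda$ is supported in $[-\frac12,\frac12]$. Put
\[
\rho_\tau(\lambda)=\tau\rho(\tau\lambda),\qquad \Lambda(\tau)=(1+\tau)\sup_{|t|\le\tau}\|Dg^t_z\|.
\]
We call $\tau\ge1$ \emph{admissible} for $k$ if $\Lambda(\tau)\le k^{1/100}$ and, in case $z$ is not periodic, $\dist(z,g^tz)\ge k^{-1/4}$ for $1\le|t|\le\tau$.

\begin{theo}\label{SMOOTH}
Uniformly in admissible $\tau$ and in $\lambda\in\R$, with $u=\lambda/\sqrt k$,
\begin{align}
\sqrt k\,(F_k*\rho_\tau-\ecal_k)(\lambda)&=\sum_{n\ne0}\hat\rho\Big(\frac{nT}\tau\Big)\frac{i}{nT}\gamma_n(u)e^{in(k\theta-T\lambda)}+O(k^{-1/4}),\label{SM1}\\
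\sqrt k\,(F_k*\rho_\tau)'(\lambda)&=\sum_{n}\hat\rho\Big(\frac{nT}\tau\Big)\gamma_n(u)e^{in(k\theta-T\lambda)}+O(k^{-1/4}).\label{SM2}
\end{align}
\end{theo}

The Fourier transform of $dF_k$ is the return amplitude of the coherent state at $z$. We follow this single state in holomorphic coordinates that move with the orbit. This is the wave packet method of Hepp \cite{He74} and Hagedorn \cite{Ha80}, with long-time estimates of the kind obtained on $\R^n$ by Combescure and Robert \cite{CR97}. The K\"ahler version that we need is proved in Sections \ref{BACK}--\ref{SMSECT}, without a Fourier integral parametrix. Its errors are polynomial in $\Lambda$, so the admissible times are of order $\log k$ on exponentially unstable orbits and a power of $k$ on the other periodic orbits. Section \ref{QSECT} proves Proposition \ref{QPROP}. A Tauberian argument in Section \ref{TAUB} then gives Theorem \ref{MAIN}, and Section \ref{EXSECT} contains the example.

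\section{Background}\label{BACK}

In Sections \ref{BACK}--\ref{TAUB} we replace $H$ by $H-E$, so that $E=0$. The integer $k$ is large. Constants do not depend on $k,t,\tau,n,\lambda$ or $u$.

\subsection{Standard estimates}
We use the H\"ormander--Kodaira estimate, the Bochner--Kodaira formula and the sub-mean value inequality in the following forms (see e.g.\ \cite{MM07} for the first two):
\begin{align}
\|(I-\Pi_k)s\|&\le Ck^{-1/2}\|\bar\pa s\|&&\text{for } s\in C^\infty(M,L^k),\label{HOR}\\
\|\nabla s\|&\le Ck^{1/2}\|s\|&&\text{for } s\in H^0(M,L^k),\label{BOCH}\\
|s(z)|&\le Ck^{m/2}\|s\|_{L^2(\mathbb B_k)}&&\text{for $s$ holomorphic on }\mathbb B_k.\label{MEAN}
\end{align}
Here $\mathbb B_k$ is the ball of radius $k^{-1/2}$ about $z$. The operator $K=\frac ik\nabla_\xi+H$ is symmetric, and $\|K\Pi_k\|\le C$ by \eqref{BOCH}. Hence
\begin{equation}\label{KB}
\|\Pi_kKs\|\le C\|s\|\qquad\text{for } s\in C^\infty(M,L^k).
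\end{equation}

\subsection{K-coordinates along the orbit}
We need the K-coordinates and K-frames of \cite{LuSh15} with parameters. Let $\mathcal B$ be the compact manifold of triples consisting of a point $p\in M$, a unitary frame of $T_pM$ and a unit vector in $L_p$.

\begin{lem}\label{KCOORD}
Each triple in $\mathcal B$ is induced by holomorphic coordinates $w$ centered at $p$ and a holomorphic frame $e$ such that
\[
\varphi=-\log|e|^2=|w|^2+O(|w|^4).
\]
They can be defined on a ball of fixed radius and chosen smoothly in the triple. Multiplying the unit vector by a phase multiplies $e$ by that phase and leaves $w$ unchanged.
\end{lem}

\begin{proof}
First let $p$ vary in the domain of one fixed chart and frame. An affine change of coordinates gives the required center and unitary frame. Multiplying $e$ by the exponential of a holomorphic cubic polynomial gives the required $e(p)$ and removes the pluriharmonic terms of degree at most $3$ from $\varphi$. A quadratic change of coordinates removes the terms of types $(2,1)$ and $(1,2)$. These steps are smooth in the triple.

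Comparison of Taylor coefficients shows that the conditions of the lemma determine the $2$-jet of $w$ and the $3$-jet of $e$ at $p$. Conversely, the conditions involve only these jets. So we may average the local solutions with a partition of unity in the parameter $p$.
\end{proof}

Let $z_t=g^tz$. Along $z_t$ take a parallel unit vector in $L$, and a unitary frame of $TM$ which is $T$-periodic if $z$ is periodic and parallel otherwise. Lemma \ref{KCOORD} gives $w_t$, $e_t$ and $\varphi_t$. The curve in $\mathcal B$ has bounded velocity, so the Taylor expansions below are uniform in $t\in\R$. In the periodic case,
\begin{equation}\label{PERIOD}
w_{t+T}=w_t,\qquad e_{t+T}=e^{i\theta}e_t .
\end{equation}

\subsection{The flow in moving coordinates}
Let $\pa_t$, or an overdot, denote differentiation at a fixed point of $M$. Consider the following functions, expressed in the variable $w=w_t$:
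\[
v=\xi w_t,\qquad Y_t=\dot w_t+v,\qquad V_t=\frac{(\pa_t+\nabla_\xi)e_t}{e_t}-iH=\frac{\dot e_t}{e_t}-\sum_j\varphi_jv^j-iH .
\]
Subscripts $j,\bar l$ denote derivatives in $w_j,\bar w_l$. The functions $\dot w_t$ and $\dot e_t/e_t$ are holomorphic. The equation $\iota_\xi\omega=dH$ reads $H_{\bar l}=i\sum_j\varphi_{j\bar l}v^j$, so $v=-iH_{\bar w}+O(|w|^2)$.

\begin{lem}\label{TAYLOR}
We have $A^*=-A$, $B=B^t=-iH_{\bar w\bar w}(z_t)$, and
\[
Y_t=Aw+B\bar w+O(|w|^2),\qquad V_t=-\tfrac12\bar w\cdot B\bar w-\tfrac12w\cdot\bar Bw+O(|w|^3).
\]
\end{lem}

\begin{proof}
In the moving coordinates the flow solves $\dot w=Y_t(w)$, and the orbit of $z$ is $w=0$. This gives the expansion of $Y_t$. The linearized flow is symplectic, so $A^*=-A$. Since $\dot w_t$ is holomorphic, $B=\pa_{\bar w}v(0)=-iH_{\bar w\bar w}$.

We have $V_t(0)=0$, because $e_t(z_t)$ is parallel and $H(z_t)=0$. Next,
\[
\pa_{\bar l}V_t=-\sum_j\varphi_j\,\pa_{\bar l}v^j=-(B\bar w)_l+O(|w|^2).
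\]
Hence $V_t=h(w)-\frac12\bar w\cdot B\bar w+O(|w|^3)$, where $h$ is a holomorphic polynomial of degree at most $2$ with $h(0)=0$. Since $\nabla$ is a metric connection,
\[
2\Re V_t=-(\pa_t+\xi)\varphi_t=-2\Re(\bar w\cdot Y_t)+O(|w|^4)=-2\Re(\bar w\cdot B\bar w)+O(|w|^3).
\]
This determines $\Re h$, and forces $h=-\frac12w\cdot\bar Bw$.
\end{proof}

\section{Bargmann--Fock space}\label{BF}

For a function $G$ on $\C^m$, and with $dL$ the Lebesgue measure, let
\[
\|G\|_N^2=\pi^{-m}\int|G(\zeta)|^2(1+|\zeta|^2)^Ne^{-|\zeta|^2}dL(\zeta).
\]
The Bargmann--Fock space $\fcal$ consists of the entire functions with $\|f\|_0<\infty$, and $\fcal^\infty$ of those with all norms finite. In $\fcal$ the operator $\pa_j=\pa/\pa\zeta_j$ is adjoint to $\zeta_j$, and $|f(\zeta)|\le e^{|\zeta|^2/2}\|f\|_0$. On $\fcal^\infty$, the norm $\|f\|_N$ is equivalent to the sum of $\|\mathsf Df\|_0$ over the monomials $\mathsf D$ of degree at most $N$ in $\zeta,\pa$.

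\subsection{The metaplectic propagator}
The skew-symmetric quadratic operators
\[
\lcal_t=-(A\zeta)\cdot\pa-\tfrac12\pa\cdot B\pa+\tfrac12\zeta\cdot\bar B\zeta
\]
generate unitary operators $W(t)$, with $\dot W=\lcal_tW$ and $W(0)=I$, which preserve $\fcal^\infty$. Up to a phase these are metaplectic operators \cite[Chapter 4]{F89}. Put $Z(t)=\bar Q(t)P(t)^{-1}$.

\begin{lem}\label{META}
\begin{enumerate}
\item $W^{-1}\zeta W=P\zeta+Q\pa$ and $W^{-1}\pa W=\bar Q\zeta+\bar P\pa$. Hence $\|W(t)f\|_N\le C_N\|Dg_z^t\|^N\|f\|_N$.
\item $W(t)1=d(t)\exp(\frac12\zeta\cdot Z(t)\zeta)$. Moreover $\|Z\|<1$, $|d|\le1$, and $\dot Z,\dot d$ are bounded.
\item If $z$ is periodic, then $\beta_n=|\alpha|^2+\alpha\cdot Z(nT)\alpha$ and $\Re\beta_n\ge\sigma^2/(2\|P_n\|^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $[\zeta,\lcal_t]=A\zeta+B\pa$ and $[\pa,\lcal_t]=\bar A\pa+\bar B\zeta$. So the conjugates of $(\zeta,\pa)$ solve the same linear equation as $(\eta,\bar\eta)$. The norm bound follows by conjugating the monomials $\mathsf D$.

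(2) The symplectic relations $P^*P-Q^t\bar Q=I$ and $P^t\bar Q=Q^*P$ show that $|\det P|\ge1$, that $Z$ is symmetric, and that $I-Z^*Z=(PP^*)^{-1}$. Thus $1-\|Z\|^2=\|P\|^{-2}$. From $\dot P=AP+B\bar Q$ and $\dot{\bar Q}=\bar A\bar Q+\bar BP$ we get
\begin{equation}\label{RICCATI}
\dot Z=\bar B-A^tZ-ZA-ZBZ,\qquad \dot d=-\tfrac12\tr(BZ)\,d .
\end{equation}
These equations say that the stated Gaussian solves $\dot f=\lcal_tf$. They also give the bounds on $\dot Z$ and $\dot d$.

(3) The map $Dg_z^{nT}$ preserves $dH_z(\eta)=\bar\alpha\cdot\eta+\alpha\cdot\bar\eta$. Therefore
\begin{equation}\label{INV}
P_n^t\bar\alpha+\bar Q(nT)^t\alpha=\bar\alpha .
\end{equation}
Hence $\alpha\cdot Z(nT)\alpha=(\bar\alpha-P_n^t\bar\alpha)\cdot P_n^{-1}\alpha=\beta_n-|\alpha|^2$. Finally, $\Re\beta_n\ge\sigma^2(1-\|Z\|)\ge\frac12\sigma^2(1-\|Z\|^2)$.
\end{proof}

\subsection{Osculating Bargmann--Fock spaces along the orbit}
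Fix a smooth radial cutoff $\chi$, equal to $1$ for $|w|\le\frac12$ and supported in $|w|\le1$. We carry functions on $\C^m$ to sections of $L^k$ by
\[
J_tG=\kk^{m/2}\chi(k^{1/4}w_t)\,G(\sqrt k\,w_t)\,e_t^k .
\]
The coherent state $\psi_k\in H^0(M,L^k)$ is defined by
\[
\la s,\psi_k\ra=\kk^{-m/2}\frac{s(z)}{e_0(z)^k}\qquad\text{for all } s\in H^0(M,L^k).
\]

\begin{lem}\label{TRANS}
For smooth $G$ and for $f\in\fcal^\infty$, uniformly in $t$:
\begin{enumerate}
\item $\|J_tG\|\le C\|G\|_0$;
\item $\|\Pi_kJ_t(\bar\zeta_jG-\pa_jG)\|\le Ck^{-1}\|G\|_3$;
\item $\|(I-\Pi_k)J_tf\|\le C_Nk^{-N/4}\|f\|_N$ for every $N$;
\item $\|\psi_k-\Pi_kJ_01\|\le Ck^{-1}$, and $\|\psi_k\|^2=(2\pi/k)^m\Pi_k(z)=1+O(k^{-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\zeta=\sqrt k\,w_t$. On the support of the cutoff we have $|\zeta|\le k^{1/4}$, and there
\begin{gather*}
\kk^m e^{-k\varphi_t}\frac{\omega^m}{m!}=\pi^{-m}e^{-|\zeta|^2+R}\,dL(\zeta),\\
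|R|\le \frac Ck(1+|\zeta|)^4,\qquad |\pa_\zeta R|\le \frac Ck(1+|\zeta|)^3 .
\end{gather*}
In particular $R$ is bounded, which gives (1).

Let $s=g\,e_t^k$ be a holomorphic section. The integral of $\pa_j(\chi G\,\bar g\,e^{-|\zeta|^2+R})$ vanishes, and $\pa_j\bar g=0$. So the section
\[
\big[\chi\,(\pa_jG-\bar\zeta_jG)+(\chi\,\pa_jR+\pa_j\chi)\,G\big]\,e_t^k
\]
is orthogonal to $H^0(M,L^k)$. The function $\pa_j\chi$ is $O(k^{-1/4})$ and is supported where $|\zeta|\ge k^{1/4}/2$, so it is $O(k^{-1}|\zeta|^3)$. This proves (2).

In $\bar\pa J_tf$ only the cutoff is differentiated. Thus $\|\bar\pa J_tf\|\le C_Nk^{1/4-N/4}\|f\|_N$, and (3) follows from \eqref{HOR}.

For (4), let $s=g\,e_0^k$ be holomorphic. Then
\[
\la s,J_01\ra=\kk^{-m/2}\pi^{-m}\int g\,\chi\,e^{-|\zeta|^2+R}\,dL(\zeta).
\]
By Cauchy--Schwarz, deleting $R$ changes this by $O(k^{-1}\|s\|)$. By the mean value property, what remains is $(1+O(k^{-\infty}))\la s,\psi_k\ra$. This proves the first claim. The second follows from it, from (3), and from $\|J_01\|^2=1+O(k^{-1})$.
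\end{proof}

\section{Proof of Theorem \ref{SMOOTH}}\label{SMSECT}

Let $U_k(t)=e^{itk\hat H_k}$. By \eqref{MU} and the definition of $\psi_k$,
\begin{equation}\label{PHI}
\Phi_k(t):=\int e^{it\lambda}\,dF_k(\lambda)=\frac{\la U_k(t)\psi_k,\psi_k\ra}{\|\psi_k\|^2}.
\end{equation}

\subsection{Propagation of the coherent state}

\begin{prop}\label{PROP}
There is $f(t)=W(t)1+k^{-1/2}f_1(t)$ in $\fcal^\infty$ such that, for all $t\in\R$,
\begin{gather*}
\|U_k(t)\psi_k-J_tf(t)\|\le Ck^{-1}\Lambda(|t|)^{12},\\
\|f_1(t)\|_N\le C_N|t|\sup_{|s|\le|t|}\|Dg^s_z\|^{N+3}.
\end{gather*}
In particular, $\|f(t)\|_N\le C_N\Lambda(|t|)^{N+3}$.
\end{prop}

\begin{proof}
Let $f(t)$ be any smooth curve in $\fcal^\infty$. Since $\pa_t-ikK=\pa_t+\nabla_\xi-ikH$, the section $(\pa_t-ikK)J_tf$ equals
\begin{equation}\label{EQN}
J_t\Big[\dot f+\sqrt k\,Y_t(\zeta/\sqrt k)\cdot\pa f+k\,V_t(\zeta/\sqrt k)f\Big]
\end{equation}
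plus a term in which $\pa_t+\xi$ falls on the cutoff. That derivative is $O(k^{1/4}|Y_t|)=O(1)$ and is supported where $|\zeta|\ge k^{1/4}/2$. So the extra term has norm $O(k^{-1}\|f\|_4)$.

Expand $Y_t$ through degree $2$ and $V_t$ through degree $3$. The Taylor remainders also contribute $O(k^{-1}\|f\|_4)$. By Lemma \ref{TAYLOR}, the bracket in \eqref{EQN} becomes
\[
\dot f+(A\zeta+B\bar\zeta)\cdot\pa f-\tfrac12(\bar\zeta\cdot B\bar\zeta+\zeta\cdot\bar B\zeta)f+k^{-1/2}\big(Y_t^{(2)}\cdot\pa f+V_t^{(3)}f\big).
\]
Here $Y_t^{(2)}$ and $V_t^{(3)}$ are polynomials in $\zeta,\bar\zeta$ of degrees $2$ and $3$, with bounded coefficients.

Now apply $\Pi_k$. By Lemma \ref{TRANS}(2) we may replace the factors $\bar\zeta_j$, one at a time, by derivatives $\pa_j$ acting from the left, at a total cost $O(k^{-1}\|f\|_5)$. The bracket becomes $\dot f-\lcal_tf-k^{-1/2}\mcal_tf$, where $\mcal_t$ is a polynomial of degree at most $3$ in $\zeta,\pa$. Its coefficients are bounded and independent of $k$. Also $k\|\Pi_kK(I-\Pi_k)J_tf\|\le Ck^{-1}\|f\|_8$, by \eqref{KB} and Lemma \ref{TRANS}(3). Altogether,
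\begin{equation}\label{RESID}
(\pa_t-ik\hat H_k)\Pi_kJ_tf=\Pi_kJ_t\big(\dot f-\lcal_tf-k^{-1/2}\mcal_tf\big)+O(k^{-1}\|f\|_8).
\end{equation}

Take
\[
f_1(t)=W(t)\int_0^tW(s)^{-1}\mcal_sW(s)1\,ds .
\]
By Lemma \ref{META}(1), the integrand is a polynomial of degree at most $3$ with coefficients $O(\|Dg^s_z\|^3)$. The same lemma then gives the bound on $f_1$. For $f=W1+k^{-1/2}f_1$ we have $\dot f-\lcal_tf-k^{-1/2}\mcal_tf=-k^{-1}\mcal_tf_1$, so \eqref{RESID} is $O(k^{-1}\Lambda(|t|)^{11})$. Duhamel's formula gives
\[
\|U_k(t)\Pi_kJ_01-\Pi_kJ_tf(t)\|\le Ck^{-1}\Lambda(|t|)^{12}.
\]
Parts (3) and (4) of Lemma \ref{TRANS} complete the proof.
\end{proof}

\subsection{The return amplitude}
Let $I_n=\{t:|t-nT|\le k^{-9/20}\}$, and define
\begin{align*}
\Phi_k^0(t)&=e^{-k\sigma^2t^2/2}\Big(1+\frac{k\kappa(it)^3}6\Big),\\
\Phi_k^n(t)&=e^{ikn\theta}d(nT)\,e^{-k\beta_n(t-nT)^2/2}\qquad(n\ne0).
\end{align*}

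\begin{lem}\label{RETURN}
Let $\tau$ be admissible and $|t|\le\tau$. Then
\[
\Phi_k(t)=\begin{cases}
\Phi_k^0(t)+O(k^{-7/8}),&t\in I_0,\\
\Phi_k^n(t)+O(k^{-7/20}),&t\in I_n,\ n\ne0,\\
O(k^{-7/8}),&t\notin\bigcup_n I_n.
\end{cases}
\]
\end{lem}

\begin{proof}
By \eqref{PHI} and Lemma \ref{TRANS}(4),
\[
\Phi_k(t)=\kk^{-m/2}\frac{(U_k(t)\psi_k)(z)}{e_0(z)^k}+O(k^{-1}).
\]
The error in Proposition \ref{PROP} is $O(k^{-1+12/100})$, hence $O(k^{-7/8})$.

\emph{Away from the returns.} If $t\notin\bigcup I_n$, then $\dist(z,z_t)\ge ck^{-9/20}$. In the periodic case this holds because the orbit is an embedded circle. In the non-periodic case it follows from $\dist(z,z_t)\ge c|t|$ for $|t|\le1$ and from admissibility. So $|\zeta|\ge ck^{1/20}$ wherever $\mathbb B_k$ meets the support of $J_tf$, and
\[
\|J_tf\|_{L^2(\mathbb B_k)}\le C_Nk^{-N/20}\Lambda(\tau)^{N+3}\qquad\text{for all }N.
\]
This is $O(k^{-\infty})$. Applying \eqref{MEAN} to $U_k(t)\psi_k$ gives the third case.

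\emph{Near a return.} If $t\in I_n$, the cutoff equals $1$ on $\mathbb B_k$. So \eqref{MEAN} applies to $U_k(t)\psi_k-J_tf(t)$. Write $y(t)=w_t(z)$ and $e^{\ell(t)}=e_t(z)/e_0(z)$, with $\ell(0)=0$. Since $|e^{k\ell}|\le Ce^{-k|y|^2/2}$, Lemma \ref{META}(2) gives
\begin{equation}\label{AMP}
\Phi_k(t)=d(t)\exp\Big(\frac k2\,y\cdot Z(t)y+k\ell\Big)+O\big(k^{-1/2}\|f_1(t)\|_0+k^{-7/8}\big).
\end{equation}

We expand $y$ and $\ell$ at $t=0$. Let $\alpha_t=H_{\bar w}(z_t)$ in the chart $w_t$, and put
\[
h_{11}=\bar\alpha\cdot H_{\bar ww}(z)\alpha,\qquad h_{20}=\alpha\cdot H_{ww}(z)\alpha .
\]
The Christoffel symbols vanish at $z$, so $\kappa=h_{11}+h_{20}+\bar h_{20}$. The functions $\dot w_t=Y_t-v$ and $\dot e_t/e_t=V_t+\sum\varphi_jv^j+iH$ are holomorphic. Their expansions are found by keeping only the terms free of $\bar w$. Using Lemma \ref{TAYLOR} and $\bar B=iH_{ww}$, we get
\[
\dot w_t=i\alpha_t+(A+iH_{\bar ww})w+O(|w|^2),\qquad \dot e_t/e_t=i\bar\alpha_t\cdot w+O(|w|^3).
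\]
Evaluating these at the point $z$ gives
\[
\dot y(0)=i\alpha,\qquad \ddot y(0)=i\dot\alpha_0+i(A+iH_{\bar ww})\alpha,\qquad \dot\ell=i\bar\alpha_t\cdot y+O(t^3).
\]
The vector $-i\alpha_t$ represents $\xi(z_t)$ and so solves the linearized equation. Hence $\dot\alpha_0=A\alpha-B\bar\alpha$ and $\bar\alpha\cdot\dot\alpha_0=\bar\alpha\cdot A\alpha+i\bar h_{20}$. The number $\bar\alpha\cdot A\alpha$ is purely imaginary. We obtain $\dot\ell(0)=0$, $\ddot\ell(0)=-\sigma^2$ and
\[
\ell^{(3)}(0)=-2\,\overline{\bar\alpha\cdot\dot\alpha_0}-\bar\alpha\cdot\dot\alpha_0-\bar\alpha\cdot A\alpha-ih_{11}=i(2h_{20}-\bar h_{20}-h_{11}).
\]

By \eqref{RICCATI}, $d(t)=1+O(t^2)$ and $Z(t)=t\bar B(0)+O(t^2)$. Therefore $\frac12y\cdot Zy=-\frac i2h_{20}t^3+O(t^4)$, and
\[
\tfrac12\,y\cdot Z(t)y+\ell=-\tfrac12\sigma^2t^2+\tfrac16\kappa(it)^3+O(t^4).
\]
On $I_0$ we have $k|t|^3\le1$, so the main term of \eqref{AMP} is
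\[
\Phi_k^0(t)+O\big(e^{-k\sigma^2t^2/2}(t^2+kt^4+k^2t^6)\big)=\Phi_k^0(t)+O(k^{-1}).
\]
Also $k^{-1/2}\|f_1\|_0=O(k^{-19/20})$ there. This is the first case.

Finally let $t=nT+s\in I_n$. By \eqref{PERIOD}, $y(t)=y(s)=i\alpha s+O(s^2)$ and $e^{k\ell(t)}=e^{ikn\theta}e^{k\ell(s)}$. By Lemma \ref{META}(2) and (3), uniformly in $n$,
\[
d(t)=d(nT)+O(|s|),\qquad \tfrac12\,y\cdot Z(t)y+\ell(s)=-\tfrac12\beta_ns^2+O(|s|^3).
\]
Now $\Re\beta_n>0$, $k|s|^3\le k^{-7/20}$ and $k^{-1/2}\|f_1\|_0\le Ck^{-47/100}$. The second case follows.
\end{proof}

\subsection{Fourier inversion}
We claim that the two functions
\begin{gather}
\hat\rho\Big(\frac t\tau\Big)(\Phi_k-\Phi_k^0)-\sum_{n\ne0}\hat\rho\Big(\frac{nT}\tau\Big)\Phi_k^n,\label{L1A}\\
\hat\rho\Big(\frac t\tau\Big)\frac{\Phi_k-\Phi_k^0}{t}-\sum_{n\ne0}\hat\rho\Big(\frac{nT}\tau\Big)\frac{\Phi_k^n}{nT}\label{L1B}
\end{gather}
have norm $O(k^{-3/4})$ in $L^1(\R,dt)$.

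If $|nT|\le\tau$, Lemma \ref{META}(3) gives $\Re\beta_n\ge ck^{-1/50}$. So the part of $\Phi_k^n$ outside $I_n$ is $O(k^{-\infty})$ in $L^1$, and the same holds for $\Phi_k^0/t$ outside $I_0$. The intervals $I_n$ with $n\ne0$ that meet $[-\tau,\tau]$ have total length $O(k^{1/100-9/20})$. On each of them, the weights $\hat\rho(t/\tau)$ and $\hat\rho(t/\tau)/t$ differ from their values at $nT$ by $O(k^{-9/20})$. By Lemma \ref{RETURN}, these intervals contribute $O(k^{1/100-9/20-7/20})$.

On the rest of $[-\tau,\tau]$ we have $\Phi_k-\Phi_k^0=O(k^{-7/8})$. The part with $|t|\ge k^{-2}$ therefore contributes $O(k^{-7/8}(\tau+\log k))$. For $|t|\le k^{-2}$ we use instead $|\Phi_k-\Phi_k^0|\le Ck|t|$, which follows from $\|\hat H_k\|\le C$. This proves the claim.

The Fourier transform of $d\ecal_k$ is $\Phi_k^0$. So the transform of the integrable function $F_k-\ecal_k$ is $i(\Phi_k-\Phi_k^0)/t$. For $n\ne0$,
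\[
\frac1{2\pi}\int e^{-it\lambda}\Phi_k^n(t)\,dt=k^{-1/2}\gamma_n(u)\,e^{in(k\theta-T\lambda)} .
\]
Moreover $\ecal_k''=O(k^{-1})$, so that $\ecal_k*\rho_\tau=\ecal_k+O(k^{-1})$ and $\ecal_k'*\rho_\tau=k^{-1/2}\gamma_0(u)+O(k^{-1})$. Inverting \eqref{L1B} now gives \eqref{SM1}, and inverting \eqref{L1A} gives \eqref{SM2}. \qed

\section{Proof of Proposition \ref{QPROP}}\label{QSECT}

\subsection{Reduction to the Poincar\'e map}
We have $\ker dH_z=\R\xi\oplus\alpha^\perp$, where $\alpha^\perp$ is the Hermitian orthogonal complement. So $\Gamma^n$ is the compression of $Dg^{nT}_z$ to $\alpha^\perp$. Its complex linear part is the compression $P_n'$ of $P_n$. Cramer's rule, in a unitary basis beginning with $\alpha/\sigma$, gives $\beta_n=\sigma^2\det P_n'/\det P_n$. Thus
\begin{equation}\label{CRAMER}
\gcal_n^2=\frac{\exp\big(n\int_0^T\tr A\big)}{\sigma^2\det P_n'},
\end{equation}
and the numerator has modulus $1$. This is a form of the reduced coefficient of \cite{CL}.

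Let $s_j^{\pm1}$, $1\le j\le m-1$, be the singular values of the symplectic map $\Gamma^n$. By the polar decomposition,
\[
|\det P_n'|=\prod_j\frac{s_j+s_j^{-1}}2\ge\max\big(1,\tfrac12\|\Gamma^n\|\big).
\]
So $|\gcal_n|\le C\|\Gamma^n\|^{-1/2}$. Also $|\gamma_n(u)|\le|\gcal_n|$, because $\Re\beta_n^{-1}>0$. It follows that
\begin{equation}\label{DECAY}
|\gcal_n|\le\begin{cases}Ce^{-c|n|}&\text{if $z$ is exponentially unstable},\\ C(1+|n|)^{-1/2}&\text{if $z$ is weakly unstable}.\end{cases}
\end{equation}

\subsection{Positivity}
Let $W=W(T)$. By periodicity, $W(nT)=W^n$. The operator $X=\bar\alpha\cdot\zeta+\alpha\cdot\pa$ generates the unitary group
\[
e^{isX}f(\zeta)=e^{-\sigma^2s^2/2+is\bar\alpha\cdot\zeta}f(\zeta+is\alpha).
\]
This group commutes with $W$, by Lemma \ref{META}(1) and \eqref{INV}. Parts (2) and (3) of the same lemma give
\[
\la e^{isX}W^n1,1\ra=d(nT)\,e^{-\beta_ns^2/2}=\int e^{isu}\gamma_n(u)\,du .
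\]
If $f=\sum x_nW^n1$ is a finite sum, then $\sum x_n\bar x_l\gamma_{n-l}(u)$ is therefore the density of the spectral measure of $X$ in the vector $f$. It is continuous, so it is non-negative for every $u$. By Herglotz's theorem there are positive measures $\varsigma_u$ on $\R/2\pi\Z$ with
\[
\gamma_n(u)=\int e^{inx}\,d\varsigma_u(x).
\]
In particular $|\gamma_n(u)|\le\gamma_0(u)$, which completes (1).

The symmetric partial sums of $\sum_{n\ne0}ie^{inx}/n$ converge boundedly to the sawtooth function $\mathsf s(x)$. It equals $x-\pi$ on $(0,2\pi)$ and vanishes on $2\pi\Z$. Hence
\[
N_k(u,\lambda)=\int\Big(\lambda+\frac1T\,\mathsf s(x+k\theta-T\lambda)\Big)\,d\varsigma_u(x).
\]
The integrand is a non-decreasing step function of $\lambda$, with jumps $2\pi/T$ where $T\lambda-k\theta\equiv x$. So $\nu_k^z$ is $\sqrt{2\pi}/T$ times the periodic lift of $\varsigma_0$ under $\lambda\mapsto T\lambda-k\theta$. This proves (2).

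\subsection{Atoms}
In the unstable cases, (3) follows from \eqref{DECAY} and Wiener's theorem: a measure on the circle has no atoms if and only if its Fourier coefficients have mean square zero.

In the stable case, $\det P_n'$ is a finite linear combination of sequences $e^{inx}$ with $x$ real, and has modulus at least $1$. By \eqref{CRAMER}, the Fourier coefficients $\gamma_n(0)^2$ of $\varsigma_0*\varsigma_0$ form an almost periodic sequence. So do those of its atomic part. The coefficients of its continuous part are then almost periodic with mean square zero, so they vanish. Thus $\varsigma_0*\varsigma_0$ is purely atomic. A non-zero continuous part of the positive measure $\varsigma_0$ would produce one in $\varsigma_0*\varsigma_0$. Hence $\varsigma_0$ is purely atomic. \qed

\section{Proof of Theorem \ref{MAIN}}\label{TAUB}

\subsection{A Tauberian lemma}
We use the following version of the classical argument (compare \cite{Es45,SV}).

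\begin{lem}\label{TLEM}
Let $G$ be non-decreasing with at most linear growth, and put $\mathsf m_\tau=\sup(G*\rho_\tau)'$. For $\tau\ge1$ and $0<\epsilon\le1$,
\begin{gather}
|G-G*\rho_\tau|\le C\mathsf m_\tau/\tau,\label{T1}\\
G*\rho_\tau(\lambda-\epsilon)-\frac{C\mathsf m_1}{\tau\epsilon}\le G(\lambda)\le G*\rho_\tau(\lambda+\epsilon)+\frac{C\mathsf m_1}{\tau\epsilon},\label{T2}
\end{gather}
where $C$ depends only on $\rho$.
\end{lem}

\begin{proof}
Since $\rho\ge c$ near $0$, the measure $dG$ gives mass at most $C\mathsf m_\tau/\tau$ to any interval of length $1/\tau$. So
\[
|G(\lambda)-G(\lambda-x)|\le C\mathsf m_\tau(\tau^{-1}+|x|).
\]
Integrating against $\rho_\tau(x)$ gives \eqref{T1}. The difference $G(\lambda)-G(\lambda+\epsilon-x)$ is non-positive for $x\le\epsilon$, and is at most $C\mathsf m_1(1+x)$ for $x>\epsilon$. Since $\int_\epsilon^\infty(1+x)\rho_\tau(x)\,dx\le C/\tau\epsilon$, the upper bound in \eqref{T2} follows. The lower bound is symmetric.
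\end{proof}

We first allow some freedom in $u$. For admissible $\tau$ and $|nT|\le\tau$, Lemma \ref{META}(3) and Proposition \ref{QPROP}(1) give
\[
|\gamma_n'(u)|\le|\beta_n|^{-1}|u|\,\gamma_0(u)\le Ck^{1/50}.
\]
The sum in \eqref{SM1} has $O(k^{1/100})$ terms, and $3/100-1/3<-1/4$. Therefore
\begin{equation}\label{FROZEN}
\sqrt k\,(F_k*\rho_\tau-\ecal_k)(\lambda)=\big(q_k(u,\cdot)*\rho_\tau\big)(\lambda)+O(k^{-1/4})
\end{equation}
whenever $|u-\lambda/\sqrt k|\le2k^{-1/3}$. We will prove \eqref{LAW} and \eqref{LEVY} with any $u$ such that $|u-\lambda/\sqrt k|\le k^{-1/3}$ as the first argument of $q_k$.

\subsection{Unstable and non-periodic points}
By \eqref{SM2} and \eqref{T1},
\[
\sqrt k\,|F_k-F_k*\rho_\tau|\le\frac C\tau\sum_{|nT|\le\tau}|\gcal_n|+Ck^{-1/4}.
\]
Since $|1-\hat\rho(t)|\le C\min(1,|t|)$, we also have
\[
|q_k(u,\cdot)-q_k(u,\cdot)*\rho_\tau|\le C\sum_{n\ne0}\min\Big(\frac1{|n|},\frac1\tau\Big)|\gcal_n| .
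\]
Together with \eqref{FROZEN}, these give for every admissible $\tau$
\begin{equation}\label{MASTER}
\big|\sqrt k\,(F_k-\ecal_k)(\lambda)-q_k(u,\lambda)\big|\le C\sum_n\frac{|\gcal_n|}{\tau+|n|}+Ck^{-1/4}.
\end{equation}

(1) Gronwall's inequality gives $\Lambda(\tau)\le e^{C\tau}$. So on any periodic orbit, $\tau=c\log k$ is admissible for small $c$. In the exponentially unstable case the sum in \eqref{MASTER} is $O(1/\tau)$, by \eqref{DECAY}.

(2) The eigenvalues of $Dg^T_z$ are $1,1$ and those of $\Gamma$. If they all have modulus $1$, the Jordan form gives $\Lambda(\tau)\le C\tau^{2m}$. Then $\tau=ck^{2\delta}$ is admissible for small $c$. In the weakly unstable case the sum in \eqref{MASTER} is $O(\tau^{-1/2})=O(k^{-\delta})$, by \eqref{DECAY}.

(3) If $z$ is not periodic, the sum is $1/\sigma\tau$. Every fixed $\tau$ is admissible for large $k$. So there are admissible $\tau_k\to\infty$, and we take $r_k=1/\tau_k$. Under the stated bound on recurrence, $\tau=c\log k$ is admissible for small $c$.

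\subsection{Stable points}
As in (2), take $\tau=ck^{2\delta}$. With $\epsilon=k^{-\delta}$ we have $1/\tau\epsilon\le C\epsilon$. By \eqref{SM2} with $\tau=1$, the function $\sqrt kF_k$ has $\mathsf m_1\le C$. So does $N_k(u,\cdot)$, because $|\gamma_n|\le C$.

Apply \eqref{T2} to $\sqrt kF_k$, and then use \eqref{FROZEN} and $\sqrt k\,|\ecal_k'|\le C$. This gives
\[
\sqrt k\,(F_k-\ecal_k)(\lambda)\le\big(q_k(u,\cdot)*\rho_\tau\big)(\lambda+\epsilon/2)+C\epsilon .
\]
Now apply \eqref{T2} to the monotone function $N_k(u,\cdot)$. Convolution with $\rho_\tau$ fixes linear functions, so the right side is at most $q_k(u,\lambda+\epsilon)+C\epsilon$. The lower bound in \eqref{LEVY} is proved in the same way. \qed

\subsection{Proof of Corollary \ref{WINDOW}}
For bounded $\lambda$ we may take $u=0$. We have
\[
\sqrt k\,(\ecal_k(b)-\ecal_k(a))=\gamma_0(0)(b-a)+O(k^{-1/2}),
\]
and $\Pi_k(z)=(k/2\pi)^m(1+O(k^{-1}))$ by Lemma \ref{TRANS}(4). Subtracting the estimates of Theorem \ref{MAIN} at the two endpoints gives both formulas for $\mu_k^z[a,b]$. In the stable case we use $F_k(a-\epsilon)\le F_k(a-)\le F_k(a)$ at the left endpoint.

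Suppose that $z$ is not a stable periodic point. Then $\sum_{n\ne0}|\gcal_n|/|n|<\infty$, so the main term of \eqref{LAW} is continuous in $\lambda$. The jumps of $F_k$ are therefore $O(r_kk^{-1/2})$, which is the bound on eigensections. The functions $q_k(u,\cdot)$ are uniformly equicontinuous in $k$ and $u$. Using the same $u$ at both ends of $\ical_k$ gives $\mu_k^z(\ical_k)=o(k^{m-1/2})$.

If $z$ is stable, then $\nu_k^z$ has an atom of fixed mass at some $\lambda_k\in[0,2\pi/T]$. Take $\ical_k=[\lambda_k-2\epsilon,\lambda_k+2\epsilon]$. \qed

\section{Proof of Theorem \ref{SHARP}}\label{EXSECT}

The example couples a rotation to a saddle point. Logarithms in eigenfunctions at a saddle are familiar from Colin de Verdi\`ere--Parisse \cite{CP94}. Here one eigensection can be written down exactly.

Give each $\CP^1$ the bundle $\mathcal O(1)$ with potential $\log(1+|x|^2)$, and take the product. Let
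\[
H=H_1(x_1)+H_2(x_2),\qquad H_1=\frac{|x|^2}{1+|x|^2},\qquad H_2=\frac{x^2+\bar x^2}{(1+|x|^2)^2},
\]
and let $z=(1,0,\dots,0)$, so that $E=\frac12$. The flow of $H_1$ is $x\mapsto e^{-it}x$. The flow of $H_2$ fixes $0$, with linearization $\dot\eta=-2i\bar\eta$. So $T=2\pi$. The map $Dg_z^T$ is the identity on all factors but the second, where it is symmetric with eigenvalues $e^{\pm4\pi}$. Thus $z$ is exponentially unstable, and it is strongly hyperbolic when $m=2$.

On $\CP^1$, use the orthonormal basis
\[
\phi_j=\Big(\frac{k+1}{2\pi}\binom kj\Big)^{1/2}x^j,\qquad 0\le j\le k .
\]
The quantization of $H_1$ is $k^{-1}x\pa_x$, so $\phi_j$ has eigenvalue $j/k$. One integration by parts (Tuynman's identity \cite{Tu87}) shows that the quantization of $H_2$ is $\Pi_k(H_2-k^{-1}\Delta H_2)\Pi_k$, where $\Delta=(1+|x|^2)^2\pa_x\pa_{\bar x}$. Direct differentiation gives $\Delta H_2=-6H_2$. The matrix elements are beta integrals, and
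\begin{gather*}
\Pi_kH_2\phi_j=\frac{b_j\phi_{j+2}+b_{j-2}\phi_{j-2}}{(k+2)(k+3)},\\
b_j^2=(j+1)(j+2)(k-j)(k-j-1).
\end{gather*}
Terms with indices out of range are zero.

Let $k=4p$. Then $\phi=\sum_{l=0}^pc_l\phi_{4l}$ lies in the kernel of this operator if $c_0=1$ and $c_{l+1}=-c_lb_{4l}/b_{4l+2}$. Solving the recursion gives
\[
c_l^2=\frac{\varpi_l\,\varpi_{p-l}}{\varpi_p},\qquad \varpi_l=\prod_{j=0}^{l-1}\frac{(4j+1)(4j+2)}{(4j+3)(4j+4)} .
\]
The $j$th factor is $1-1/j+O(j^{-2})$, so $\varpi_l\asymp1/(l+1)$. Hence
\[
\|\phi\|^2\asymp\sum_{l=0}^p\frac{p+1}{(l+1)(p-l+1)}\asymp\log k .
\]
The section
\[
s=\phi_{k/2}\otimes\frac{\phi}{\|\phi\|}\otimes\phi_0^{\otimes(m-2)}
\]
is a normalized eigensection of $\hat H_k$ with eigenvalue $\frac12$. We have $|\phi(0)|^2=|\phi_0(0)|^2\asymp k$, and $|\phi_{k/2}(1)|^2\asymp k^{1/2}$ by Stirling's formula. So $|s(z)|^2\asymp k^{m-1/2}/\log k$.

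It follows that $F_k$ jumps by at least $ck^{-1/2}/\log k$ at $\lambda=0$. Moreover
\[
\mu_k^z[-1,0]+\mu_k^z[0,1]-\mu_k^z[-1,1]=\mu_k^z(\{0\}),
\]
while the same combination vanishes for $\nu_k^z$. This proves the remaining assertions. \qed

\section{Comparison with Zelditch--Zhou}

When $m\ge2$, a strongly hyperbolic point is exponentially unstable. By Proposition \ref{QPROP}, the density of $\nu_k^z$ is then a translate of a fixed non-negative, non-zero, real analytic periodic function. So $\inf_k\nu_k^z[a,b]>0$ for fixed $a<b$. Corollary \ref{WINDOW} gives
\[
\mu_k^z[a,b]=\kk^{m-1/2}\nu_k^z[a,b]\,\Big(1+O\Big(\frac1{\log k}\Big)\Big)
\]
at every exponentially unstable point. This is the periodic case of the main theorem of \cite{ZZ18}, with a weaker hypothesis and an optimal remainder.

There are three differences in normalization. The holonomy in \cite{ZZ18} is taken in $L^*$, so it is our $-\theta$. We keep the factor $1/2\pi$ in the non-periodic case, in agreement with \cite[Theorem 3]{ZZ17}. Finally, the coefficient displayed in \cite{ZZ18} is $(\det P_n)^{-1/2}\beta_n^{-1/2}$, while ours also contains the unimodular factor $\exp(\frac n2\int_0^T\tr A)$, which translates $\nu_k^z$.

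This last factor is a subprincipal phase of the kind found in \cite{BPU98,CL}, and it is needed. Take $H=H_1(x_1)+sH_1(x_2)$ on $(\CP^1)^2$ and $z=(1,0)$. For every real $s$, the measure $\mu_k^z$ is carried by $\Z-k/2$. Accordingly $d\equiv1$, by \eqref{RICCATI} with $B=0$, whereas $\det P_n=e^{-2\pi ins}$ depends on $s$.

\begin{thebibliography}{LuSh15}

\bibitem[B77]{B77} P. B\'erard, On the wave equation on a compact Riemannian manifold without conjugate points, Math. Z. 155 (1977), 249--276.

\bibitem[BPU98]{BPU98} D. Borthwick, T. Paul and A. Uribe, Semiclassical spectral estimates for Toeplitz operators, Ann. Inst. Fourier 48 (1998), 1189--1229.

\bibitem[CL]{CL} L. Charles and Y. Le Floch, Quantum propagation for Berezin--Toeplitz operators, arXiv:2009.05279.

\bibitem[CP94]{CP94} Y. Colin de Verdi\`ere and B. Parisse, \'Equilibre instable en r\'egime semi-classique I, Comm. Partial Differential Equations 19 (1994), 1535--1563.

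\bibitem[CR97]{CR97} M. Combescure and D. Robert, Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow, Asymptot. Anal. 14 (1997), 377--404.

\bibitem[Es45]{Es45} C.-G. Esseen, Fourier analysis of distribution functions, Acta Math. 77 (1945), 1--125.

\bibitem[F89]{F89} G. Folland, {\it Harmonic Analysis in Phase Space}, Ann. of Math. Stud. 122, Princeton Univ. Press, 1989.

\bibitem[Ha80]{Ha80} G. Hagedorn, Semiclassical quantum mechanics I, Comm. Math. Phys. 71 (1980), 77--93.

\bibitem[He74]{He74} K. Hepp, The classical limit for quantum mechanical correlation functions, Comm. Math. Phys. 35 (1974), 265--277.

\bibitem[LuSh15]{LuSh15} Z. Lu and B. Shiffman, Asymptotic expansion of the off-diagonal Bergman kernel on compact K\"ahler manifolds, J. Geom. Anal. 25 (2015), 761--782.

\bibitem[MM07]{MM07} X. Ma and G. Marinescu, {\it Holomorphic Morse Inequalities and Bergman Kernels}, Progr. Math. 254, Birkh\"auser, 2007.

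\bibitem[PU96]{PU96} T. Paul and A. Uribe, On the pointwise behavior of semi-classical measures, Comm. Math. Phys. 175 (1996), 229--258.

\bibitem[PU98]{PU98} T. Paul and A. Uribe, Weighted Weyl estimates near an elliptic trajectory, Rev. Mat. Iberoam. 14 (1998), 145--165.

\bibitem[Re25]{Re25} N. R\'eguer, Semiclassical concentration estimates for Berezin--Toeplitz quasimodes for regular energies, arXiv:2504.06648.

\bibitem[SV]{SV} Yu. Safarov and D. Vassiliev, {\it The Asymptotic Distribution of Eigenvalues of Partial Differential Operators}, Transl. Math. Monogr. 155, Amer. Math. Soc., 1997.

\bibitem[Tu87]{Tu87} G. Tuynman, Quantization: towards a comparison between methods, J. Math. Phys. 28 (1987), 2829--2840.

\bibitem[Z20]{Z20} S. Zelditch, $L^\infty$ norms of Husimi distributions of eigenfunctions, arXiv:2010.13212.

\bibitem[ZZ17]{ZZ17} S. Zelditch and P. Zhou, Central limit theorem for spectral partial Bergman kernels, arXiv:1708.09267.

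\bibitem[ZZ18]{ZZ18} S. Zelditch and P. Zhou, Pointwise Weyl law for partial Bergman kernels, arXiv:1805.05203.

\end{thebibliography}

\end{document}
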